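\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Strange Series In Higher Rank]
{Admissible $*$-Representations Of Quantum Groups And Strange Series In Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible $*$-representations with finite weight multiplicities are
classified for all equal rank real forms of $U_q\g$, where $\g$ is any simple
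Lie algebra of rank at least two and $0<q<1$. They are of two kinds. The
first kind is in a character preserving bijection with the classical unitary
modules. The second is an explicit strange series with no classical limit. It
exists exactly when $\g$ has type $A$, $B$ or $C$ and all simple roots are
non-compact.
\end{abstract}

\maketitle

\section{Introduction}

A non-compact quantum group can have unitary representations which its
classical limit lacks. The basic example is $U_q\mathfrak{su}(1,1)$, where a
strange series appears alongside the principal, complementary and discrete
series \cite{BK,M,VK}. Korogodsky \cite{K} realized all these series by a
quantum orbit method. He went on to the real forms of $U_q\mathfrak{sl}(n+1)$
and attached modules with one-dimensional weight spaces to the semisimple
dressing orbits of minimal dimension. His Theorem 7.1 tests their unitarity
by a system of inequalities, which he worked out for one form of
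$U_q\mathfrak{su}(2,1)$.

All these representations are \emph{admissible}, by which we mean that their
weight spaces are finite-dimensional. In this paper we find every irreducible
admissible $*$-representation. The Lie algebra $\g$ is any simple one of rank
at least two, the multiplicities may be unbounded, and $q$ is any number in
$(0,1)$. The real form is given by an arbitrary choice of signs $\e_i=\pm1$ on
the simple roots.

The answer is Theorem \ref{main}. Up to sign automorphisms, there is exactly
one representation for each admissible simple unitary module of the classical
real form, and it has the same character. Further representations exist only
when all $\e_i=-1$ and $\g$ has type $A$, $B$ or $C$. They have
one-dimensional weight spaces and are given by the formulas of
Section \ref{strange}. In particular, the answer depends on the signs, and not
just on the classical real form. Also, the split form $\mathfrak{so}(n,n+1)$,
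$n\geq3$, has no non-trivial admissible irreducible unitary module, while its
quantization has an $n$-dimensional torus of them.

Some parts of the picture were known. The classical unitary highest weight
modules were classified in \cite{EHW,J1}, and their quantum counterparts for
real $q$ were treated by Guizzi \cite{G} and Jakobsen \cite{J2}. Groza, Iorgov
and Klimyk \cite{GIK} classified the $*$-representations coming from the
principal series of $U_q\mathfrak u(n,1)$, and Koelink and Tyrrell \cite{KT}
studied non-extremal modules induced from the centralizer of the Cartan
subalgebra. Simple weight modules, without regard to unitarity, were studied
by Pedersen \cite{P1,P2} along the lines of Fernando \cite{F} and Mathieu
\cite{Ma}. The classification in \cite{P2} assumes that $q$ is transcendental
and excludes $G_2$, and we do not use it. The formulas for our strange series
come from the known $q$-oscillator homomorphisms \cite{H,KO}; see
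\cite{Ai,FHW,Li} for related modules.

Two ingredients are new, as far as we know. The first is a reflection
principle. Lusztig's automorphisms do not respect the $*$-structures, but the
defect can be absorbed by a positive operator. The second is the analysis of
modules on which all generators act bijectively. Their scalar products have
limits at infinity in the weight lattice, and positivity of these limits
forces all multiplicities to be one. Together they show that the list is
complete.

\section{Unitarizable Weight Modules}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$,
roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_n$ and Weyl group $W$. Fix a
$W$-invariant scalar product on $\mathfrak h^*_\R=\R\Phi$, and let $\rho$ be
the half-sum of the positive roots. For $0<q<1$ put
$q_i=q^{(\alpha_i,\alpha_i)/2}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$.
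As in \cite{Ja}, the algebra $U_q\g$ is generated by $E_i,F_i,K_i^{\pm1}$. The
$K_i$ commute with each other, and
\begin{gather*}
K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i,\qquad
K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\\
\sum_{s=0}^{r+1}(-1)^s\qb{r+1}{s}_iE_i^{r+1-s}E_jE_i^s=0,\qquad
r=-(\alpha_j,\alpha_i^\vee),\quad i\neq j,
\end{gather*}
with the same Serre relations for the $F_i$.

Let $\e:\Z\Phi\to\{\pm1\}$ be a character and $\e_i=\e(\alpha_i)$. A root
$\beta$ is \emph{compact} if $\e(\beta)=1$. The character defines an equal rank
real form $\g_\e$ of $\g$ and a $*$-structure $U_q\g_\e$ on $U_q\g$:
\[ K_i^*=K_i,\qquad E_i^*=\e_iF_iK_i,\qquad F_i^*=\e_iK_i^{-1}E_i. \]
For $\g=\mathfrak{sl}(n+1)$ these are, up to conventions, the real forms used
in \cite{K}.

Consider a simple unitarizable module on which the $K_i$ are diagonalizable.
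The eigenvalues of each $K_i$ are real and of one sign. Changing the signs of
$E_i$ and $K_i$ is a $*$-automorphism, so we may assume that they are
positive. Then $V=\bigoplus V_\mu$, where $\mu\in\mathfrak h^*_\R$ and $K_i$
acts on $V_\mu$ by $q^{(\mu,\alpha_i)}$. A \emph{weight module} will always
mean one of this form, and $\supp V$ is its set of weights. If we multiply the
scalar product on $V_\mu$ by $q^{-(\mu,\mu)/2-(\mu,\rho)}$, unitarity takes
the following shape.

\begin{defn}
A weight module is \emph{$\e$-unitary} if it has a scalar product for which
the weight spaces are orthogonal and the adjoint of $E_i$ is
$E_i^\dagger=\e_iF_i$. We denote by $\U_q(\e)$ the set of isomorphism classes
of simple admissible $\e$-unitary weight modules.
\end{defn}

In Sections 2--4 we also allow $q=1$. Then $U_1\g=U\g$, $K_i=1$, $[m]_i=m$,
the weights are those of $\mathfrak h$, and $\U_1(\e)$ consists of unitary
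$\g_\e$-modules. The automorphism $\omega:E_i\leftrightarrow F_i$,
$K_i\mapsto K_i^{-1}$ preserves $\e$-unitarity and changes the signs of the
weights. The operator $Z_i$ which acts on $V_\mu$ by
\[ Z_i=F_iE_i+\Bigl[\frac{m+1}{2}\Bigr]_i^2,\qquad m=(\mu,\alpha_i^\vee), \]
commutes with $E_i$ and $F_i$.

\begin{lem}\label{rankone}
Let $V$ be an admissible $\e$-unitary weight module.

\textup{(1)} If $\e_i=1$, then $E_i$ and $F_i$ are locally nilpotent, and
$\supp V$ is $s_i$-invariant.

\textup{(2)} If $\e_i=-1$ and $E_i$ \textup(resp.\ $F_i$\textup) is locally
nilpotent, then $(\mu,\alpha_i)\leq0$ \textup(resp.\ $\geq 0$\textup) for all
$\mu\in\supp V$.

\textup{(3)} If $E_i$ is locally nilpotent, then $V$ is the orthogonal sum of
the spaces $F_i^k\ker E_i$, $k\geq0$.
\end{lem}

\begin{proof}
(1) The operator $Z_i$ is self-adjoint on $V_\mu$. For an eigenvector $v$ with
eigenvalue $z$ we have
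$\|E_i^{k+1}v\|^2=(z-[(m+2k+1)/2]_i^2)\|E_i^kv\|^2$. The factor is negative
for large $k$, so $E_i^kv=0$. Applying $\omega$ gives the same for $F_i$. Thus
$V$ is a sum of finite-dimensional modules over the $i$-th rank one
subalgebra.

(2) Let $0\neq v\in V_\mu$, and let $v'=E_i^kv\neq0$ satisfy $E_iv'=0$. Then
$0\leq\|F_iv'\|^2=-[m+2k]_i\|v'\|^2$, so $m\leq0$. For $F_i$ apply $\omega$.

(3) We have $V_\mu=(V_\mu\cap\ker E_i)\oplus F_iV_{\mu+\alpha_i}$, and we
iterate this. The process stops, because $F_i^kV_{\mu+k\alpha_i}$ is
orthogonal to $V_\mu\cap\ker E_i^k$, which is $V_\mu$ for large $k$.
Orthogonality follows from $E_i^lF_i^k\ker E_i=0$ for $l>k$.
\end{proof}

For an automorphism $\tau$ of $U_q\g$, let $V^\tau$ be the space $V$ with $x$
acting by $\tau(x)$. If $\tau$ acts on the Cartan subalgebra as $w\in W$, we
call $V^\tau$ a \emph{twist of $V$ by $w$}. Its support is $w^{-1}\supp V$.
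Twists by every $w$ exist, thanks to Lusztig's automorphisms. The next lemma
is due to Fernando \cite{F} for $q=1$; see \cite{P1} for the quantum case. We
give a proof which includes $G_2$.

\begin{lem}\label{dich}
Let $V$ be a simple admissible weight module. Every root $\beta$ is either
\emph{free}, that is, $\supp V+\beta\subset\supp V$, or \emph{finite}, that
is, each ray $\mu+\Z_{\geq0}\beta$ contains finitely many weights. If
$\alpha_i$ \textup(resp.\ $-\alpha_i$\textup) is free, then $E_i$
\textup(resp.\ $F_i$\textup) is injective.
\end{lem}

\begin{proof}
By twisting we may assume $\beta=\alpha_i$. The defining relations show that
the vectors killed by a power of $E_i$ form a submodule. So $E_i$ is injective
or locally nilpotent. In the first case $\alpha_i$ is free. In the second,
suppose that $\mu+\Z_{\geq0}\alpha_i$ contains infinitely many weights. Then
$\ker E_i$ contains non-zero vectors $v_k$ of weight $\mu+k\alpha_i$ for
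arbitrarily large $k$. For large $k$ the vectors $F_i^kv_k\in V_\mu$ are
non-zero, and they are eigenvectors of $Z_i$ with the distinct eigenvalues
$[(m+2k+1)/2]_i^2$. This contradicts admissibility.
\end{proof}

Denote by $L_q(\lambda)$ the simple module of highest weight
$\lambda\in\mathfrak h^*_\R$. We call a simple weight module
\emph{$w$-extremal of weight $\lambda$} if
$\lambda\in\supp V\subset\lambda-\Z_{\geq0}w\Phi^+$. Every twist of such a
module by $w$ is $L_q(w^{-1}\lambda)$. Hence it exists and is unique for each
$(w,\lambda)$, and an extremal module is determined by its character. We call
$V$ \emph{cuspidal} if all roots are free.

\begin{prop}\label{alt}
Every $V\in\U_q(\e)$ is extremal or cuspidal. In the cuspidal case all
$\e_i=-1$, and all $E_i$ and $F_i$ are bijective.
\end{prop}

\begin{proof}
Let $\Psi$ be the set of free roots and $S=\Psi\cap(-\Psi)$. If a sum of two
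free roots is a root, it is free.

Suppose $S=\emptyset$. A closed set of roots containing no opposite pair lies
in a positive system \cite[VI.1.7, Prop.~22]{B}. So for some $w$ all roots in
$w\Phi^+$ are finite. In a twist by $w$ all positive PBW root vectors are then
locally nilpotent. By the PBW theorem, the $E_i$ generate a finite-dimensional
space from any weight vector. This space contains a highest weight vector, so
$V$ is extremal.

Suppose $S\neq\emptyset$. Then $\supp V$ is invariant under $\Z S$. We claim
that every $s_i$ preserves $\R S$. This is clear if $\alpha_i\in S$. If
$\e_i=1$, it follows from Lemma \ref{rankone}(1). In the remaining case $E_i$
or $F_i$ is locally nilpotent, so $(\mu,\alpha_i)$ does not change sign on
$\supp V$ by Lemma \ref{rankone}(2). This forces $\alpha_i\perp S$, and the
claim follows. Since $\g$ is simple, $\R S=\mathfrak h^*_\R$. Thus a positive
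multiple of every root lies in $\Z S$, and no root is finite. By
Lemma \ref{rankone}(1) no simple root is compact. Finally, $E_i$ and $F_i$ are
injective maps in opposite directions between finite-dimensional weight
spaces, so they are bijective.
\end{proof}

\section{Reflections Of Real Forms}

In this section we compare the $*$-structures given by $\e$ and
$\e\circ s_i$. Fix $i$, put $p=q_i$, and write $E,F,K$ for $E_i,F_i,K_i$.
Lusztig's automorphism $T=T_i$ acts on the Cartan subalgebra as $s_i$. By
\cite[8.14]{Ja}, it satisfies $T(E)=-FK$, $T(F)=-K^{-1}E$ and
\[ T(E_j)=\sum_{s=0}^r(-p)^{-s}E^{(r-s)}E_jE^{(s)},\qquad
T(F_j)=\sum_{s=0}^r(-p)^{s}F^{(s)}F_jF^{(r-s)}. \]
Here $j\neq i$, $r=-(\alpha_j,\alpha_i^\vee)$ and $F^{(s)}=F^s/[s]_i!$. Put
$\e'=\e\circ s_i$, so that $\e'_i=\e_i$ and $\e_j'=\e_j\e_i^r$. On an
$\e$-unitary module,
\begin{equation}\label{adj}
T(F)^\dagger=-\e_iFK^{-1},\qquad T(E_j)^\dagger=\e_j'Y_j,\qquad
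Y_j=\sum_{s=0}^r(-p)^{-s}F^{(s)}F_jF^{(r-s)}.
\end{equation}
For $q=1$ this says that $V^T$ is $\e'$-unitary. For $q<1$ we have
$Y_j\neq T(F_j)$ when $r>0$, and the scalar product must be changed. We do
this with the rank one Casimir operator of \cite{D} and \cite[6.1]{L}, whose
relation to $T^2$ on integrable modules is well known.

\begin{prop}\label{refl}
Let $V$ be an admissible $\e$-unitary weight module on which $E_i$ is locally
nilpotent. Then $V^{T_i}$ is $(\e\circ s_i)$-unitary.
\end{prop}

\begin{proof}
We may assume $q<1$. By Lemma \ref{rankone}(3) we can define an operator
$\Omega$ by
\begin{equation}\label{Om}
\Omega F^kv=p^{2k(m-k+1)}F^kv\qquad\text{if }Ev=0,\ Kv=p^mv .
\end{equation}
It preserves weights, is self-adjoint and positive, and satisfies
$\Omega F=FK^2\Omega$. We claim that
\begin{equation}\label{key}
\Omega Y_j=T(F_j)\Omega\qquad(j\neq i).
\end{equation}
Put $\Delta=\Omega Y_j-T(F_j)\Omega$. Since $[E,F_j]=0$, the operator $T(F_j)$
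commutes with $FK$. Since $[F,E_j]=0$, formula \eqref{adj} shows that $Y_j$
commutes with $FK^{-1}$. As $\Omega FK^{-1}=FK\Omega$, we obtain
$\Delta FK^{-1}=FK\Delta$. So it suffices to check that $\Delta$ vanishes on
$\ker E$. This is Lemma \ref{app} of the Appendix.

Now give $V$ the scalar product $\langle\Omega^{-1}x,y\rangle$. The new
adjoint of an operator $A$ is $\Omega A^\dagger\Omega^{-1}$. By \eqref{adj}
and \eqref{key}, the new adjoints of $T(F)$ and $T(E_j)$ are $\e_iT(E)$ and
$\e_j'T(F_j)$.
\end{proof}

\begin{cor}\label{twist}
If $V\in\U_q(\e)$ is extremal, then for every $w\in W$ some twist of $V$ by
$w$ lies in $\U_q(\e\circ w)$. In particular, the $w$-extremal module of
weight $\lambda$ is $\e$-unitary if and only if $L_q(w^{-1}\lambda)$ is
$(\e\circ w)$-unitary.
\end{cor}

\begin{proof}
On an extremal module $E_i$ or $F_i$ is locally nilpotent. Twist by $T_i$ in
the first case and by $\omega T_i\omega$ in the second. The result is extremal
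and lies in $\U_q(\e\circ s_i)$. Now use induction on the length of $w$. For
the `if' part, twist $L_q(w^{-1}\lambda)$ by $w^{-1}$.
\end{proof}

\section{Highest Weight Representations}

The reflection principle gives a quantum version of a classical observation of
Harish-Chandra.

\begin{lem}\label{herm}
Suppose that $\lambda\neq0$, $\e\not\equiv1$ and $L_q(\lambda)$ is
$\e$-unitary. Then there is exactly one non-compact simple root
$\alpha_{i_0}$, its coefficient in the highest root is $1$, and
$(\lambda,\alpha_i^\vee)\in\Z_{\geq0}$ for $i\neq i_0$.
\end{lem}

\begin{proof}
By Corollary \ref{twist}, we can apply Lemma \ref{rankone} to any root after
making it simple. Hence compact roots are finite. Suppose that $\beta$ is
non-compact and that $\pm\beta$ are both finite. Then all weights are
orthogonal to $\beta$. But if the weights of a module are orthogonal to a
simple root $\alpha_i$, then $E_j=F_j=0$ for all $j$ adjacent to $i$, so the
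weights are orthogonal to these $\alpha_j$ too. By connectedness all weights
vanish, contrary to $\lambda\neq0$.

Thus all negative non-compact roots are free. If a sum of two of them were a
root, it would be both free and compact, which is impossible. The highest root
is reached from a non-compact simple root through a chain of roots, by adding
one simple root at a time. By the above, no added root can be non-compact.
This proves the first two assertions. The last follows from
Lemma \ref{rankone}(1).
\end{proof}

For signs as in Lemma \ref{herm}, the unitary highest weights at real $q$ are
the subject of \cite{J2}. We also need the characters, so we give a proof. It
combines the Casimir argument of \cite{EHW} with continuity of signatures,
which was used for complex quantum groups in \cite{Ar}.

\begin{thm}\label{hw}
Let $0<q<1$. The module $L_q(\lambda)$ is $\e$-unitary if and only if
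$L_1(\lambda)$ is. In this case they have the same character.
\end{thm}

\begin{proof}
The case $\lambda=0$ is trivial. If $\e\equiv1$, both conditions say that
$\lambda$ is dominant integral, and the characters are given by Weyl's formula
\cite[10.1]{CP}. So we may assume that $\e$ and $\lambda$ satisfy the
conclusion of Lemma \ref{herm}.

Let $G_\nu(q)$ be the Gram matrix of the invariant Hermitian form on the
vectors $F_{i_1}\cdots F_{i_k}v_\lambda$ of weight $\lambda-\nu$, where
$v_\lambda$ is a highest weight vector of norm one. Its entries are entire
functions of $h=\log q$. Its rank is $\dim L_q(\lambda)_{\lambda-\nu}$, and
$L_q(\lambda)$ is $\e$-unitary if and only if all $G_\nu(q)$ are positive
semidefinite.

\emph{Step 1.} For each $q$ there is a highest weight $U_q\g$-module $N$ with
the same character as $L_1(\lambda)$.

By Drinfeld's theorem \cite{D}, there is an algebra isomorphism
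$U_h\g\cong U\g[[h]]$ which is the identity modulo $h$ and on $\mathfrak h$.
So $L_1(\lambda)[[h]]$ is a $U_h\g$-module in which the $E_i$ kill
$v_\lambda$. The Taylor series of $G_\nu$ factors through its weight space of
weight $\lambda-\nu$. Hence the generic rank of $G_\nu$ is at most, and
therefore equal to, $\dim L_1(\lambda)_{\lambda-\nu}$. Let $\mathcal O$ be the
discrete valuation ring of holomorphic germs at $\log q$. In the simple
highest weight module over its field of fractions, take the $\mathcal O$-span
of the vectors $F_{i_1}\cdots F_{i_k}v_\lambda$. It is stable under the
generators, and its weight components are free of the generic rank. Its
reduction modulo the maximal ideal is $N$.

\emph{Step 2.} Let $\mathfrak k$ be the Levi subalgebra obtained by removing
$\alpha_{i_0}$. Define the \emph{level} of $\lambda-\nu$ as the coefficient of
$\alpha_{i_0}$ in $\nu$. Each level of $L_1(\lambda)$ is a finite-dimensional
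$\mathfrak k$-module, and level $0$ is simple. Finite-dimensional weight
modules over $U_q\mathfrak k$ are semisimple and have the classical
characters. So $N$ and $L_1(\lambda)$ have the same $\mathfrak k$-highest
weights.

Suppose that the form on $L_1(\lambda)$ is positive definite on all levels
below $l$. We claim that $N\to L_q(\lambda)$ is injective on all levels up to
and including $l$. Otherwise take a maximal weight $\mu$ of the kernel in these
levels. A kernel vector of this weight is killed by all $E_i$. The quantum
Casimir operator (\cite{D}, \cite[6.1]{L}) then gives
$q^{|\mu+\rho|^2}=q^{|\lambda+\rho|^2}$, so $|\mu+\rho|=|\lambda+\rho|$.
Moreover, $L_1(\lambda)$ contains a $\mathfrak k$-highest vector $v\neq0$ of
weight $\mu\neq\lambda$. Choose root vectors of $\g$ with
$(e_\beta,e_{-\beta})=1$ and $e_\beta^\dagger=\e(\beta)e_{-\beta}$. The
classical Casimir element gives
\[ 0=\bigl(|\lambda+\rho|^2-|\mu+\rho|^2\bigr)\langle v,v\rangle
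=-2\sum_{\beta>0,\ \e(\beta)=-1}\langle e_\beta v,e_\beta v\rangle . \]
The vectors $e_\beta v$ in this sum have level below $l$, so they all vanish.
Then $v$ is a highest weight vector of $L_1(\lambda)$, a contradiction.

\emph{Step 3.} Under the hypothesis of Step 2, the matrices $G_\nu(q)$ of
level at most $l$ have constant rank on $0<q\leq1$. Hence they have constant
signature. If $L_1(\lambda)$ is unitary, this applies to every $l$, so
$L_q(\lambda)$ is unitary and has the same character. If not, apply it to the
first level on which the form on $L_1(\lambda)$ is not positive definite. It
shows that $L_q(\lambda)$ is not unitary.
\end{proof}

\section{Strange Series In Types $A$, $B$ And $C$}\label{strange}

From now on $q<1$. We write
\[ \{t\}=q^t+q^{-t},\qquad \kappa_i=|q_i-q_i^{-1}|^{-1},\qquad
C_i=\kappa_i^{-2}F_iE_i+q_iK_i+q_i^{-1}K_i^{-1}. \]
The element $C_i$ commutes with $E_i$, $F_i$ and all $K_j$. We shall use
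Gauss's formula
\begin{equation}\label{gauss}
\sum_{s=0}^{r+1}(-1)^s\qb{r+1}{s}_ix^s=\prod_{k=0}^r(1-q_i^{r-2k}x).
\end{equation}
It shows that the recurrence
$\sum_s(-1)^s\qb{r+1}{s}_if(t+s)=0$, $t\in\Z$, holds exactly when $f(t)$ is a
linear combination of the functions $q_i^{(r-2k)t}$, $0\leq k\leq r$.

Let $\g$ have type $A_n$, $B_n$ or $C_n$, with $n\geq2$. Put $N=n+1$ in the
first case and $N=n$ in the others. Realize the simple roots in $\R^N$ as
$\alpha_i=e_i-e_{i+1}$ for $i<N$, together with $\alpha_n=e_n$ in type $B$ and
$\alpha_n=2e_n$ in type $C$. After replacing $q$ by a positive power, we may
assume that the $e_k$ are orthonormal.

For $\xi\in\R^N$, consider the space with orthonormal basis $v_\mu$,
$\mu\in\xi+\Z^N$, and the operators
\[ z_kv_\mu=\{\mu_k+\tfrac12\}^{1/2}\,v_{\mu+e_k}. \]
Put $K_iv_\mu=q^{(\mu,\alpha_i)}v_\mu$, $F_i=-E_i^\dagger$, and
\begin{equation}\label{osc}
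E_i=\kappa_iz_iz_{i+1}^\dagger\ \ (i<N),\qquad
E_n=\kappa_nz_n\ \ (\text{type }B),\qquad
E_n=\kappa_nz_n^2\ \ (\text{type }C).
\end{equation}
Let $S_\xi$ be the span of the $v_\mu$ with $\mu\in\xi+\Z\Phi$.

\begin{prop}\label{S}
Let all $\e_i=-1$. Then $S_\xi$ is a cuspidal element of $\U_q(\e)$ with
one-dimensional weight spaces. Two modules $S_\xi$ and $S_{\xi'}$ of the same
type are isomorphic if and only if $\xi-\xi'\in\Z\Phi$. For $B_2=C_2$, the
families of types $B$ and $C$ are disjoint.
\end{prop}

\begin{proof}
Since $\{s\}\{t\}=\{s+t\}+\{s-t\}$, the eigenvalue of $E_i^\dagger E_i$ on
$v_\mu$ is
\[ a_i(\mu)=\kappa_i^2\bigl(\{(\mu+\tfrac12\alpha_i,\alpha_i)\}-c_i(\mu)\bigr), \]
where
\begin{equation}\label{cas}
c_i=-\{\mu_i+\mu_{i+1}\}\ \ (i<N),\qquad c_n=0\ \ (\text{type }B),\qquad
c_n=-\{1\}\ \ (\text{type }C).
\end{equation}
As $c_i(\mu-\alpha_i)=c_i(\mu)$, the commutator $[E_i,F_i]$ acts by
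$a_i(\mu)-a_i(\mu-\alpha_i)=[(\mu,\alpha_i^\vee)]_i$. Operators $z_k$ and
$z_l^\dagger$ with $k\neq l$ commute, and so do all the $z_k$. This gives
$[E_i,F_j]=0$ for $i\neq j$, and $[E_i,E_j]=0$ for non-adjacent $i,j$.

Let $i,j$ be adjacent and $r=-(\alpha_j,\alpha_i^\vee)$. All $E_i$ and $F_i$
are bijective, and $E_i$ commutes with $E_j^\dagger$. Hence
\[ E_i^{-t}E_jE_i^tv_\mu=a_j(\mu+t\alpha_i)(E_j^\dagger)^{-1}v_\mu . \]
By \eqref{cas}, $a_j(\mu+t\alpha_i)$ is in each case a combination of the
functions $q_i^{(r-2k)t}$, $0\leq k\leq r$. So the Serre relations for the
$E_i$ follow from \eqref{gauss}, and those for the $F_i$ follow by taking
adjoints.

The $v_\mu$ in $S_\xi$ have distinct weights, so the module is simple. In
types $B$ and $C$ its support determines $\xi$ modulo $\Z\Phi$. In type $A$ it
does so up to adding $t(1,\dots,1)$, and $t$ is determined by the eigenvalues
$c_1(\mu)$ of $C_1$, since $n\geq2$. For $B_2=C_2$, the element $C_i$ of the
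short simple root vanishes on one family and is negative on the other.
\end{proof}

We call the modules $S_\xi$ the \emph{strange series}. On them
$E_i^\dagger E_i\geq2\kappa_i^2$, which tends to infinity as $q\to1$.

\section{Cuspidal $*$-Representations}

Let $n\geq2$ and let $V\in\U_q(\e)$ be cuspidal, so that all $\e_i=-1$. We
shall show that $V$ belongs to the strange series. As in Mathieu's theory
\cite{Ma}, we first identify the weight spaces by means of commuting
invertible operators.

Colour the Dynkin diagram in two colours, with adjacent vertices coloured
differently. Put $(X_i,\gamma_i)=(E_i,\alpha_i)$ for one colour and
$(X_i,\gamma_i)=(F_i,-\alpha_i)$ for the other. The $X_i$ commute with each
other, and so do the $X_i^\dagger$. Use the $X_i$ to identify every weight
space with a fixed space $\mathbb C^d$. Then $X_i$ is the identity matrix, the
scalar product on $V_\mu$ is a positive definite matrix $H(\mu)$, and $C_i$
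acts on $V_\mu$ by an $H(\mu)$-self-adjoint matrix $C_i(\mu)$. We have
$C_i(\mu+\gamma_l)=C_i(\mu)$ if $l=i$ or if $l$ is not adjacent to $i$. Put
\[ A_i(\mu)=\{(\mu+\tfrac12\gamma_i,\gamma_i)\}-C_i(\mu). \]
Then $\kappa_i^2A_i(\mu)$ is the matrix of
$X_i^\dagger:V_{\mu+\gamma_i}\to V_\mu$. It has positive eigenvalues, and
\begin{gather}
H(\mu+\gamma_i)=\kappa_i^2H(\mu)A_i(\mu),\label{H}\\
A_i(\mu)A_j(\mu+\gamma_i)=A_j(\mu)A_i(\mu+\gamma_j).\label{flat}
\end{gather}
The functions $C_i(\mu)$ on $\supp V$ determine the module.

Take two adjacent vertices. For the moment call them $1$ and $2$, with
$\alpha_1$ not longer than $\alpha_2$. Put $p=q_1$, so that $q_2=p^a$ with
$a\in\{1,2,3\}$, and write $[k]=[k]_1$. We work on one \emph{plane}
$\mu_0+\Z\gamma_1+\Z\gamma_2$ in $\supp V$. Write the orthogonal projection of
$\mu$ to $\R\gamma_1+\R\gamma_2$ as $k_1\gamma_1+k_2\gamma_2$, and put
$u=p^{k_1}$, $v=p^{ak_2}$. These coordinates run independently through two
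geometric progressions, and
\[ q^{(\mu,\gamma_1)}=u^2v,\qquad q^{(\mu,\gamma_2)}=u^av^2. \]
The Serre relation between $X_i$ and $X_j^\dagger$ is the recurrence following
\eqref{gauss} for the function $t\mapsto A_j(\mu+t\gamma_i)$. The scalar part
of $A_j$ satisfies this recurrence too. Therefore
\[ C_1=-(Pv+Qv^{-1}),\qquad C_2=-\sum_{s=0}^aR_su^{a-2s} \]
for some matrices $P,Q,R_s$ which are constant on the plane. Thus
\begin{align*}
A_1&=v(pu^2+P)+v^{-1}(p^{-1}u^{-2}+Q),\\
A_2&=p^au^av^2+\sum_sR_su^{a-2s}+p^{-a}u^{-a}v^{-2}.
\end{align*}
Equation \eqref{flat} reads $A_1(u,v)A_2(pu,v)=A_2(u,v)A_1(u,p^av)$, and it is
an identity of Laurent polynomials. Put $R_{-1}=R_{a+1}=0$ and compare the
coefficients of $u^{a-2s}v$ and of $u^{2s-a}v^{-1}$. For $0\leq s\leq a$ we get
\begin{align}
p^sR_sP-p^{-s}PR_s+(p^{s+1}-p^{-s-1})R_{s+1}
&=(p^a-p^{-a})(\delta_{s0}Q+\delta_{s1}),\tag{I$_s$}\\
p^sQR_{a-s}-p^{-s}R_{a-s}Q+(p^{s+1}-p^{-s-1})R_{a-s-1}
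&=(p^a-p^{-a})(\delta_{s0}P+\delta_{s1}).\tag{II$_s$}
\end{align}
Positivity enters through the following lemma.

\begin{lem}\label{limit}
\textup{(1)} There are scalar products $G_v$, one for each value of $v$, for
which $R_0$ and $Pv+Qv^{-1}$ are self-adjoint. A matrix which is self-adjoint
for all $G_v$ commutes with $R_0$. There are also scalar products $G'_v$ with
the same properties, with $R_a$ in place of $R_0$.

\textup{(2)} There is a scalar product $G$ for which $P$ and $R_0$ are
self-adjoint, and a scalar product $G'$ for which $Q$ and $R_a$ are
self-adjoint.

\textup{(3)} The eigenvalues of $P$ are non-negative.
\end{lem}

\begin{proof}
Put $H^\pm(\mu)=\kappa_1^{-2k_1}\kappa_2^{-2k_2}q^{\mp(\mu,\mu)/2}H(\mu)$. By
\eqref{H},
\begin{align*}
H^\pm(\mu+\gamma_1)&=H^\pm(\mu)\,(pu^2v)^{\mp1}A_1(\mu),\\
H^\pm(\mu+\gamma_2)&=H^\pm(\mu)\,(p^au^av^2)^{\mp1}A_2(\mu).
\end{align*}
Fix $v$ and let $u\to\infty$. The invertible matrices $(pu^2v)^{-1}A_1$ are
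$1+O(u^{-2})$, and $u$ grows geometrically. So $H^+$ converges to an
invertible, hence positive definite, matrix $G_v$. Self-adjointness passes to
the limit, and $-u^{-a}C_2\to R_0$. So $C_1$ and $R_0$ are
$G_v$-self-adjoint. The second recurrence gives in the limit
\[ G_{p^av}=G_v(1+p^{-a}v^{-2}R_0). \]
A matrix which is self-adjoint for both $G_v$ and $G_{p^av}$ commutes with
$G_v^{-1}G_{p^av}$, hence with $R_0$. The same formula shows that $G_v$
converges to a positive definite matrix $G$ as $v\to\infty$. Both $R_0$ and
$P=\lim v^{-1}(Pv+Qv^{-1})$ are $G$-self-adjoint.

In the same way, $H^-$ has a positive definite limit $G_v'$ as $u\to0$, with
$G'_{p^av}=G_v'(1+p^av^2R_a)$. Letting $v\to0$ gives $G'$. This proves (1) and
(2). For (3), note that $P=\lim_{u\to0}\lim_{v\to\infty}v^{-1}A_1$.
\end{proof}

\begin{prop}\label{two}
The case $a=3$ does not occur. If $a=1$, then $P$ has positive eigenvalues and
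\begin{equation}\label{a1}
C_1=-(Pv+P^{-1}v^{-1}),\qquad C_2=-(Pu+P^{-1}u^{-1}).
\end{equation}
If $a=2$, then $P^2=P$ and
\begin{equation}\label{a2}
C_1=-P(v+v^{-1}),\qquad C_2=-(1-P)(u^2+u^{-2})-[2]P.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{limit}(2), the matrices $P,Q,R_0,R_a$ are diagonalizable.

Let $a=1$. Equation (I$_0$) reads $[R_0,P]=(p-p^{-1})(Q-R_1)$. The left side
is skew-adjoint for $G$, so its eigenvalues are purely imaginary. The right
side is self-adjoint for $G'$, so it is diagonalizable with real eigenvalues.
Hence both sides vanish and $R_1=Q$. Then (II$_0$) gives $R_0=P$. Now $P$ and
$Pv+Qv^{-1}$ are $G_v$-self-adjoint for every $v$, hence so is $Q$. By
Lemma \ref{limit}(1), $Q$ commutes with $P$. Equation (I$_1$) becomes $PQ=1$,
and Lemma \ref{limit}(3) completes this case.

Let $a\geq2$. Equation (II$_a$) reads $QR_0=p^{-2a}R_0Q$. So $R_0$ maps the
$t$-eigenspace of $Q$ into the $p^{-2a}t$-eigenspace. It follows that $R_0$
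preserves the image of $Q$ and is nilpotent on it. Being diagonalizable, it
vanishes there. So $R_0Q=QR_0=0$. In the same way (I$_a$) gives
$R_aP=PR_a=0$.

Write matrices in block form with respect to the eigenspaces of $R_0$. These
are orthogonal for every $G_v$, and $Q$ is block diagonal. So the off-diagonal
part of $P$ is $v^{-1}$ times the off-diagonal part of $Pv+Qv^{-1}$, and it is
self-adjoint for every $G_v$. By Lemma \ref{limit}(1) it commutes with $R_0$,
so it is zero. Thus $[P,R_0]=0$. Using $G_v'$, we get $[Q,R_a]=0$ in the same
way. Equations (I$_0$) and (II$_0$) now give
\[ R_1=[a]Q,\qquad R_{a-1}=[a]P. \]

If $a=3$, then (I$_2$) gives $R_3=-[2]P^2$. Since $PR_3=0$ and $P$ is
diagonalizable, $P=0$. Then $R_2=0$, and (I$_1$) reads $0=p^3-p^{-3}$, which is
false.

If $a=2$, then $Q=P$ and $R_1=[2]P$. Equations (I$_1$) and (II$_1$) give
$R_0=R_2=1-P^2$. Since $PR_2=0$, we have $P^3=P$. By Lemma \ref{limit}(3),
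$P^2=P$.
\end{proof}

\begin{thm}\label{cusp}
Let $n\geq2$, $0<q<1$, and let $V\in\U_q(\e)$ be cuspidal. Then $\g$ has type
$A$, $B$ or $C$, and $V$ is isomorphic to some $S_\xi$.
\end{thm}

\begin{proof}
\emph{Step 1: $d=1$.} Let $i,j$ be adjacent. By \eqref{a1} and \eqref{a2}, the
values of $C_i$ on an $(i,j)$-plane and the values of $C_j$ on it generate the
same unital algebra, namely $\mathbb C[P]$. A third vertex $l$ is non-adjacent
to at least one of $i,j$. So translating the plane by $\gamma_l$ does not
change this algebra. Hence all the values of $C_i$ on $\supp V$ generate a
commutative algebra, and the values of $C_j$ generate the same one. Since the
diagram is connected, all the matrices $C_i(\mu)$ commute. A common
eigenvector, taken in every weight space, spans a submodule. As $V$ is simple,
$d=1$.

\emph{Step 2: there is no branch vertex.} Consider a simple bond $(i,j)$, and
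put $c(t)=q_i^t+q_i^{-t}$ and $m_i=(\mu,\gamma_i^\vee)$. By \eqref{a1}, on each
$(i,j)$-plane
\begin{equation}\label{bond}
C_i=-c(\varphi),\qquad C_j=-c(\varphi+m_i-m_j),
\end{equation}
where $\varphi$ is a real function which is constant along $\gamma_i$ and
grows by $1$ along $\gamma_j$. The function $C_i$ on the plane determines
$\varphi$, and hence determines $C_j$. Also, $C_i$ is not constant along
$\gamma_j$.

Suppose that $j$ is joined by simple bonds to three vertices $1,2,3$. Consider
the weights $\mu_0+x\gamma_j+x_1\gamma_1+x_2\gamma_2+x_3\gamma_3$. On them
$C_1$ depends only on $x$. So for the bond $(1,j)$ we have
$\varphi=x+\mathrm{const}$, and \eqref{bond} gives
$C_j=-c(x_1-x_2-x_3+\mathrm{const})$. By symmetry, also
$C_j=-c(x_2-x_1-x_3+\mathrm{const})$. The first expression is invariant under
increasing $x_1$ and $x_3$ by one simultaneously, and the second is not. This
excludes types $D$ and $E$.

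\emph{Step 3: double bonds.} Consider a double bond with short vertex $1$ and
long vertex $2$. On each of its planes $P$ is $0$ or $1$, and by \eqref{a2}
either of $C_1,C_2$ determines $P$. Suppose that the vertex $2$ has another
neighbour $l$. Then $C_1$ is invariant under $\gamma_l$, hence so is $P$. If
$P=1$ on some plane, then $C_2=-[2]$ is constant along $\gamma_l$, contrary to
Step 2. So $P=0$ on all planes. Likewise, if the vertex $1$ has another
neighbour $l$, then $C_2$ and $P$ are invariant under $\gamma_l$. If $P=0$ on
some plane, then $C_1=0$ is constant along $\gamma_l$. So $P=1$ on all planes.
This excludes $F_4$, while $G_2$ is excluded by Proposition \ref{two}.

\emph{Step 4: identification.} In type $B_n$, $n\geq3$, we have $P=0$ on the
double bond, and in type $C_n$, $n\geq3$, we have $P=1$. For $B_2=C_2$ there is
only one plane, and we regard the type as $B$ if $P=0$ and as $C$ if $P=1$.
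Formula \eqref{a2} determines the functions $C_i$ at the ends of the double
bond, and \eqref{bond} determines the others one after another. The same
analysis applies to $S_\xi$ with $\xi\in\supp V$, where $P$ has the same value
by \eqref{cas}. So $V\cong S_\xi$.

In type $A_n$, the function $C_1$ of the first vertex is invariant under all
$\gamma_l$ with $l\neq2$. So it is determined by the number $P>0$ on one
$(1,2)$-plane. By \eqref{bond}, it determines $C_2,\dots,C_n$. Choose $\xi$
with $\supp S_\xi=\supp V$. By \eqref{cas}, adding $t(1,\dots,1)$ to $\xi$
multiplies the number $P$ of $S_\xi$ by $q^{\pm2t}$. For a suitable $t$ we get
$V\cong S_\xi$.
\end{proof}

\section{The Classification Of Admissible $*$-Representations}

We can now put the two cases together.

\begin{thm}\label{main}
Let $\g$ be a simple Lie algebra of rank $n\geq2$, let $0<q<1$, and let $\e$ be
any character of the root lattice with values $\pm1$.

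\textup{(1)} For every $V\in\U_1(\e)$ there is a unique $V_q\in\U_q(\e)$ with
the same character. The map $V\mapsto V_q$ is a bijection from $\U_1(\e)$ onto
the set of extremal modules in $\U_q(\e)$.

\textup{(2)} The set $\U_q(\e)$ has other elements if and only if all
$\e_i=-1$ and $\g$ has type $A_n$, $B_n$ or $C_n$. These elements are the
modules $S_\xi$, parametrized as follows:
\[ \begin{array}{c|c|c}
\text{type}&\g_\e&\xi\\ \hline
A_n&\mathfrak{su}(\lceil\frac{n+1}2\rceil,\lfloor\frac{n+1}2\rfloor)&\R^{n+1}/\Z\Phi\\
B_n&\mathfrak{so}(n,n+1)&\R^n/\Z\Phi\\
C_n&\mathfrak{sp}(2n,\R)&\R^n/\Z\Phi
\end{array} \]
For $B_2=C_2$ both of the last two families occur.
\end{thm}

\begin{proof}
At $q=1$, formula \eqref{adj} shows that every $V\in\U_1(\e)$ has a twist by
any $w$ lying in $\U_1(\e\circ w)$. If $V$ were cuspidal, Proposition
\ref{alt} would make every root non-compact. This is impossible, since the sum
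of two adjacent non-compact simple roots is compact. So $\U_1(\e)$ consists of
extremal modules.

By Corollary \ref{twist} and Theorem \ref{hw}, the $w$-extremal module of
weight $\lambda$ is $\e$-unitary for the parameter $q$ if and only if it is so
for the parameter $1$, and then the two characters agree. Extremal modules are
determined by their characters, and a cuspidal module does not have the
character of an extremal one. This proves (1). Part (2) follows from
Proposition \ref{alt}, Theorem \ref{cusp} and Proposition \ref{S}.
\end{proof}

The set $\U_1(\e)$ is known explicitly. If $\g_\e$ is compact, it consists of
the finite-dimensional simple modules. If $\g_\e$ is non-compact and
Hermitian, it consists of the unitary highest weight modules listed in
\cite{EHW,J1} and their duals. In all other cases it contains only the trivial
module, by Corollary \ref{twist} and Lemma \ref{herm}.

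\begin{exmp}
Let $\g_\e=\mathfrak{su}(2,1)$. For $(\e_1,\e_2)=(-1,1)$, the case of
\cite[Example 7.1]{K}, there is no admissible strange series. The free roots
of a non-trivial module are $\alpha_1,\alpha_1+\alpha_2$ or their negatives.
So every irreducible admissible $*$-representation has a highest or a lowest
weight, and it has the character of a classical unitary module. This applies
in particular to the representations called degenerate complementary series
there.

The signs $(-1,-1)$ give the same classical real form. Its unitary modules
again deform, although the non-trivial ones now have neither a highest nor a
lowest weight for the standard Borel subalgebra. In addition there is the
three-parameter family $S_\xi$.
\end{exmp}

\begin{exmp}
Let $\g_\e=\mathfrak{so}(n,n+1)$ with $n\geq3$ and all $\e_i=-1$. This form is
not Hermitian. So $\U_q(\e)$ consists of the trivial module and the torus of
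modules $S_\xi$, $\xi\in\R^n/\Z^n$. For a non-compact, non-Hermitian real form
with any other type or choice of signs, $\U_q(\e)$ consists of the trivial
module alone.
\end{exmp}

\begin{rem}
The classification of torsion free modules in \cite{P2} lists only types $A$
and $C$. The modules of type $B$ in Proposition \ref{S} are torsion free for
every $q\in(0,1)$, so they have to be added to that list.
\end{rem}

\begin{rem}
Rank one is different, since the principal and complementary series of
$\mathfrak{su}(1,1)$ are cuspidal; that case is covered by \cite{BK,M,VK}. We
make no claim about representations with infinite weight multiplicities, or
about the negative values of $q$ which are also allowed in \cite{K}.
\end{rem}

\section{Appendix: A Computation With The Rank One Casimir Operator}

We keep the notation of the proof of Proposition \ref{refl}. All $q$-numbers
are taken with parameter $p$. We need two classical identities:
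\begin{gather}
\sum_{l=0}^kp^{l(1-k)}\qb kl\prod_{s=0}^{l-1}(yp^{2s}-1)=y^k,\label{newton}\\
\sum_{s=0}^tp^{s(t-s)+2s^2}\qb ts\,y^s\prod_{k=s+1}^t(1-yp^{2k})=1.\label{cauchy}
\end{gather}
The first is Newton's interpolation formula for $y^k$ at the nodes $p^{-2s}$.
The second is due to Cauchy. If $B_t(y)$ denotes its left side, the
$q$-Pascal rule gives
$B_t(y)=(1-yp^{2t})B_{t-1}(y)+yp^{2t}B_{t-1}(yp^2)$, which proves it by
induction.

\begin{lem}\label{app}
If $Ev=0$ and $Kv=p^mv$, then $\Omega Y_jv=T(F_j)v$.
\end{lem}

\begin{proof}
Recall that $E^lF^{(k)}v=\prod_{s=1}^l[m-k+s]\,F^{(k-l)}v$ for $l\leq k$.
Together with \eqref{Om} and \eqref{newton} for $y=p^{2(m-k+1)}$, this shows
that the identity
\[ \Omega=\sum_{l\geq0}p^{l(l+3)/2}(p-p^{-1})^lK^lF^{(l)}E^l \]
holds on every vector $F^kv$ with $v$ a weight vector in $\ker E$. Hence it
holds on $V$.

Now put $y=p^{2(m-r)}$ and $v_s=F_jF^{(r-s)}v$, so that
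$Kv_s=p^{m-r+2s}v_s$. Since $E$ commutes with $F_j$, the series gives
\[ \Omega v_s=\sum_{l=0}^{r-s}p^{l(s+1)}\prod_{k=s+1}^{s+l}(yp^{2k}-1)\,
F^{(l)}v_{s+l}. \]
From $\Omega F=FK^2\Omega$ we get
$\Omega F^{(s)}v_s=y^sp^{2s(s+1)}F^{(s)}\Omega v_s$. Substitute this into
$\Omega Y_jv=\sum_s(-p)^{-s}\Omega F^{(s)}v_s$, use
$F^{(s)}F^{(l)}=\qb{s+l}{s}F^{(s+l)}$, and collect the terms with $s+l=t$. The
result is
\[ \Omega Y_jv=\sum_{t=0}^r(-p)^tB_t(y)\,F^{(t)}v_t . \]
By \eqref{cauchy}, this equals $T(F_j)v$.
\end{proof}

\end{document}
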